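# Crossing families in random point sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** A crossing family in a planar point set is a collection of segments between points of the set, any two of which cross. Valtr proved in 1996 that $n$ uniformly random points in a convex region span a crossing family of linear size, which determines the size of the largest one up to a constant factor. We determine this size asymptotically, for an arbitrary density. Divided by $n$, it converges almost surely to the value of a variational problem for a line sweeping the plane. If the density has bounded support, the largest families follow nearly optimal sweeps. For a bounded density with bounded support the limit is always smaller than $1/2$, and for the uniform distribution on a centrally symmetric convex body it exceeds $0.214$. Finally, the infimum of the limit over all densities equals the constant in the worst-case crossing family problem.

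## 1. Introduction

Let $X$ be a finite set of points in the plane, no three on a line. A *crossing family* in $X$ is a set of segments with endpoints in $X$, any two of which meet in a point interior to both. We write $\operatorname{cf}(X)$ for the largest size of such a family. Crossing segments have distinct endpoints, so $\operatorname{cf}(X)\le \#X/2$.

If $X$ consists of $n$ independent random points, then $\operatorname{cf}(X)$ has order $n$. But what fraction of the points can be used, and where do the segments lie? We answer these questions for every absolutely continuous distribution.

When the segments of a large crossing family are sorted by slope, they look like snapshots of one line that turns and slides across the plane. The line picks up points on both sides of its instantaneous center of rotation. It has to miss some of them, and the proportion it can use depends on how the mass is spread along the line. We show that this proportion has a limit, and that the best family is obtained by optimizing the motion of the line.

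## 2. Background and significance

Crossing families were introduced by Aronov, Erdős, Goddard, Kleitman, Klugerman, Pach and Schulman [2], who proved that $n$ points always span one of size $\Omega(\sqrt n)$. Pach, Rubin and Tardos [11] raised the bound to $n^{1-o(1)}$, and Gehrunger [6] recently made it linear. Put
$$c_*:=\inf_{P}\frac{\operatorname{cf}(P)}{\#P},$$
where $P$ ranges over finite sets of at least two points, no three on a line. Orthaber and Schnider [10] obtained the explicit lower bound $(4-\sqrt{10})/66\approx 1/78.8$. Aichholzer, Kynčl, Scheucher, Vogtenhuber and Valtr [1] showed that $c_*\le 8/41$, improving on Evans and Saeedi [5].

For random points, linear growth has been known much longer [14, Theorem 14].

**Theorem 2.1** (Valtr, 1996). *With high probability, $n$ independent uniform points in a planar convex region contain a crossing family of size linear in $n$.*

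### 2.1. How large is the largest family?

Theorem 2.1 leaves two questions open.

**Question 2.2.** If $X_n$ is a random sample of size $n$, does $\operatorname{cf}(X_n)/n$ converge? What determines the limit, and where is a largest family located?

**Question 2.3.** Can a crossing family use all but $o(n)$ of the points of a random sample?

To our knowledge, neither has been answered for any of the standard distributions, including the uniform distribution on a disc. Point sets in which *every* point can be used were characterized by Pach and Solymosi [12].

### 2.2. Relation to monotone subsequences

For the longest increasing subsequence, the analogue of Question 2.2 was settled by Hammersley [7] for the uniform distribution and by Deuschel and Zeitouni [4] for nonuniform densities. Bates and Sen [3] treat convex chains. To pass from a local model to a global statement we use techniques of Sjöstrand [13]: boundary conditions that make the local model superadditive, a Vitali covering by local models, and a finite subcover of a compact space of candidate limits.

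### 2.3. Novelty

Crossing is not a transitive relation, so a crossing family is not a chain in a partial order. Each segment must be long enough to reach all the others, including those of very different slope. As a result our functional is nonlocal: its integrand at one slope depends on the whole motion of the line.

The variational formula involves one universal function $\Phi$, defined as a limit. We do not have a closed form for $\Phi$, and we do not improve the numerical bounds on $c_*$.

## 3. Terminology and results

### 3.1. Probabilistic setting

Let $X_n$ consist of the first $n$ terms of an i.i.d. sequence with density $\rho$ on $\mathbb R^2$. For any integrable $\rho\ge0$, let $Y_n$ be a Poisson process with intensity $n\rho$. Almost surely, no three points are collinear and no two have the same abscissa. We write *a.a.s.* for "with probability tending to one".

We repeatedly use the following observation.

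> Deleting a point destroys at most one segment of a crossing family.

### 3.2. Segments and lines

A nonvertical segment $\sigma$ lies on a line $y=mx-h$. We call $(m,h)$ its *coordinates*, and we let $J(\sigma)$ be the open interval of abscissas of its interior points. Two segments on different lines cross if and only if
$$m\ne m'\qquad\text{and}\qquad \frac{h-h'}{m-m'}\in J(\sigma)\cap J(\sigma').\tag{1}$$

### 3.3. The local wedge

For a measurable function $g$ on $\mathbb R$, put $\Lambda(g):=\int|x|\,|g(x)|\,dx$. A *weight* is a function $g\ge0$ with $\Lambda(g)<\infty$. It is *tame* if it is bounded and has bounded support.

Let $\Pi_g$ be a Poisson process with intensity $g(x)\,dx\,dy$. The double wedge
$$W_T:=\{(x,y):x\neq0,\ 0<y/x<T\}$$
contains $T\Lambda(g)$ points on average. We ask how many of them can be collected by a line that turns approximately about the origin. Let $U_\eta(T)$ be the largest size of a crossing family in $\Pi_g$ whose segments all satisfy
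$$0\le m\le T,\qquad |h|\le\eta T,\qquad J(\sigma)\cap[-\eta,\eta]\ne\emptyset .$$

**Theorem 3.1.** *There is a unique function $\Phi$ on the set of weights with the following properties.*

(a) *$0\le\Phi(g)\le\Lambda(g)/2$ and $|\Phi(g)-\Phi(g')|\le\Lambda(g-g')$.*

(b) *If $g$ is tame and $\delta>0$, then for every sufficiently small $\eta>0$ we have $|U_\eta(T)/T-\Phi(g)|<\delta$ a.a.s. as $T\to\infty$.*

### 3.4. Sweeps

**Definition 3.2.** A *sweep* is a Lipschitz function $f:\mathbb R\to\mathbb R$, regarded as the family of lines $\ell_m: y=mx-f(m)$. Its *core* at $m$ is the interval $K_f(m):=[\beta_f(m),\alpha_f(m)]$, where
$$\alpha_f(m):=\sup_{m'\ne m}\frac{f(m')-f(m)}{m'-m},\qquad \beta_f(m):=\inf_{m'\ne m}\frac{f(m')-f(m)}{m'-m}.$$
A crossing family *follows* $f$ if each of its segments satisfies $h=f(m)$ and $J(\sigma)\supseteq K_f(m)$.

The core covers the part of $\ell_m$ that is crossed by the other lines of the sweep. Where $f'(m)$ exists, it is the abscissa of the center of rotation and lies in the core.

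Let $\mathcal S_R$ be the set of $R$-Lipschitz sweeps with $|f(0)|\le R$. It is compact under locally uniform convergence. Lemma 5.2 shows that every crossing family in $[-R,R]^2$ follows a sweep in $\mathcal S_R$.

### 3.5. A functional

**Definition 3.3.** Given $\rho$ and a sweep $f$, and with $x=f'(m)+s$, put
$$g_m(s):=\begin{cases}\rho\bigl(x,\,mx-f(m)\bigr)&\text{if }x\notin K_f(m),\\0&\text{otherwise.}\end{cases}$$
Define
$$F_\rho(f):=\int_{\mathbb R}\Phi(g_m)\,dm,\qquad F_{\max}(\rho):=\sup_f F_\rho(f).$$

Thus $g_m$ is the density along the usable part of $\ell_m$, seen from the center of rotation.

### 3.6. Main results

The first main theorem answers Question 2.2.

**Theorem 3.4.** *Let $\rho$ be a probability density on $\mathbb R^2$.*

(a) *$\operatorname{cf}(X_n)/n\to F_{\max}(\rho)$ almost surely.*

(b) *Suppose $\rho$ vanishes outside $[-R,R]^2$. Then the set $\mathcal M:=\{f\in\mathcal S_R:F_\rho(f)=F_{\max}(\rho)\}$ is nonempty. For every open $\mathcal O\subseteq\mathcal S_R$ containing $\mathcal M$ there is a $\delta>0$ such that, a.a.s., no crossing family in $X_n$ of size at least $(F_{\max}(\rho)-\delta)n$ follows a sweep in $\mathcal S_R\setminus\mathcal O$.*

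The second answers Question 2.3 and describes the possible limits. Let $\mathcal D$ be the set of bounded probability densities with bounded support.

**Theorem 3.5.**

(a) *$F_{\max}(\rho)<1/2$ for every $\rho\in\mathcal D$.*

(b) *If $\rho$ is uniform on a centrally symmetric convex body, then $F_{\max}(\rho)>0.214$.*

(c) *The set $\{F_{\max}(\rho):\rho\in\mathcal D\}$ is an interval with infimum $c_*$ and supremum $1/2$. In particular,*
$$c_*=\inf_{\rho\in\mathcal D}\ \max_f\ F_\rho(f).$$

Since $0.214>8/41$, random points in a disc or a square have larger crossing families than the worst point sets, by a constant factor.

### 3.7. Organization of the paper

- **Section 4** constructs $\Phi$ and proves Theorem 3.1.
- **Section 5** establishes basic facts about sweeps.
- **Section 6** bounds the families that follow sweeps near a given one.
- **Section 7** glues local families together and proves Theorem 3.4.
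- **Sections 8–10** prove the three parts of Theorem 3.5.
- **Section 11** lists open questions.

## 4. Existence of $\Phi$

The quantity $U_\eta$ is not directly superadditive, so we first impose boundary conditions. Call a segment *$(\varepsilon,T)$-anchored* if
$$0<m<T,\qquad |h|\le\varepsilon\min\{m,T-m\},\qquad J(\sigma)\supseteq[-\varepsilon,\varepsilon].$$
For $|x|>\varepsilon$, the point of its line with abscissa $x$ has $y/x=m-h/x\in(0,T)$. In particular, both endpoints lie in $W_T$.

Let $D_\varepsilon(T)$ be the largest size of a crossing family of $(\varepsilon,T)$-anchored segments in $\Pi_g$.

**Lemma 4.1.** *For every weight $g$ and every $\varepsilon>0$, the ratio $D_\varepsilon(T)/T$ converges in $L^2$ to a constant $\varphi_\varepsilon(g)$ as $T\to\infty$. Moreover,*
$$0\le\varphi_\varepsilon(g)\le\Lambda(g)/2,\qquad|\varphi_\varepsilon(g)-\varphi_\varepsilon(g')|\le\Lambda(g-g').$$

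*Proof.* The shear $(x,y)\mapsto(x,y+Tx)$ preserves the law of $\Pi_g$ and sends $(m,h)$ to $(m+T,h)$. Take an $(\varepsilon,T)$-anchored family, together with a family that is the sheared image of an $(\varepsilon,T')$-anchored one. All these segments are $(\varepsilon,T+T')$-anchored.

If $\sigma$ belongs to the first family and $\sigma'$ to the second, then
$$|h-h'|\le\varepsilon(T-m)+\varepsilon(m'-T)=\varepsilon(m'-m),$$
so they cross by (1). Hence $\mathbb E D_\varepsilon(T)$ is superadditive. It lies between $0$ and $T\Lambda(g)/2$, so $\mathbb ED_\varepsilon(T)/T$ converges.

Adding a point changes $D_\varepsilon(T)$ by at most one, and not at all if the point is outside $W_T$. The Poincaré inequality for Poisson processes [8, Chapter 18] therefore gives $\operatorname{Var}D_\varepsilon(T)\le T\Lambda(g)$.

Finally, $\Pi_g$ and $\Pi_{g'}$ can be coupled so that they differ in $T\Lambda(g-g')$ points of $W_T$ on average. This gives the last inequality. ∎

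**Lemma 4.2.** *Let $g$ be tame and put $B:=\Lambda(g)+\int g$. If $0<\varepsilon\le1/2$ and $0<\eta\le\varepsilon^2$, then a.a.s.*
$$U_\eta(T)\le T\bigl(\varphi_\varepsilon(g)+5\varepsilon B\bigr).$$

*Proof.* We may assume $B>0$. From a family counted by $U_\eta(T)$, delete the segments that have an endpoint with $|x|\le\varepsilon$, and those with $\min\{m,T-m\}\le\eta T/\varepsilon$. The remaining segments are $(\varepsilon,T)$-anchored.

At abscissa $x$, the lines with $|h|\le\eta T$ and slope in an interval of length $t$ cover a vertical interval of length $t|x|+2\eta T$. So every deleted segment has an endpoint in a fixed region whose expected number of points is at most
$$(\varepsilon+2\eta)T\int g+2\Bigl(\frac{\eta T}{\varepsilon}\Lambda(g)+2\eta T\int g\Bigr)\le4\varepsilon BT .$$
The lemma follows from Lemma 4.1 and the law of large numbers. ∎

*Proof of Theorem 3.1.* Let $g$ be tame. Since $D_\eta(T)\le U_\eta(T)$, Lemma 4.2 gives $\varphi_\eta(g)\le\varphi_\varepsilon(g)+5\varepsilon B$ whenever $\eta\le\varepsilon^2$. Hence $\limsup_{\eta\to0}\varphi_\eta(g)\le\liminf_{\varepsilon\to0}\varphi_\varepsilon(g)$, and
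$$\Phi(g):=\lim_{\varepsilon\to0}\varphi_\varepsilon(g)\tag{2}$$
exists. Tame weights are dense in the norm $\Lambda$, and the functions $\varphi_\varepsilon$ are all 1-Lipschitz. So the limit (2) exists for every weight and satisfies (a).

Part (b) follows from $D_\eta\le U_\eta$ and Lemma 4.2. It determines $\Phi$ on tame weights, and (a) then determines $\Phi$ everywhere. ∎

## 5. Sweeps and the functional

**Lemma 5.1.** *For every sweep $f$ we have $\int\Lambda(g_m)\,dm\le\|\rho\|_1$. The functional is well defined, and*
$$|F_\rho(f)-F_{\rho'}(f)|\le\|\rho-\rho'\|_1 .$$

*Proof.* The functions $\alpha_f$ and $\beta_f$ are semicontinuous, so $g_m(s)$ is jointly measurable. The map $(m,x)\mapsto(x,mx-f(m))$ is locally Lipschitz, with Jacobian $|x-f'(m)|$ almost everywhere. It is injective on $\{x\notin K_f(m)\}$, because a point of $\ell_m$ outside the core lies on no other line of the sweep. The area formula gives the first inequality.

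Thus $g_m$ is a weight for almost every $m$. The map $m\mapsto g_m$ is measurable with values in $L^1(|s|\,ds)$, on whose positive cone $\Phi$ is continuous. So $F_\rho(f)$ is well defined. The last claim follows from Theorem 3.1(a) and the first inequality applied to $|\rho-\rho'|$. ∎

**Lemma 5.2.** *Every crossing family of nonvertical segments in $[-R,R]^2$ follows a sweep in $\mathcal S_R$. Moreover, if the family is nonempty, some vertical line crosses all its segments.*

*Proof.* Assume the family is nonempty. Let the segments $\sigma_i$ have coordinates $(m_i,h_i)$, with $m_1<\dots<m_k$. The intervals $J(\sigma_i)$ intersect pairwise, so they have a common point $x_0$. Let $f$ interpolate linearly between the points $(m_i,h_i)$, and give it slope $x_0$ outside $[m_1,m_k]$.

Every difference quotient of $f$ based at $m_i$ is a convex combination of $x_0$ and the numbers $(h_j-h_i)/(m_j-m_i)$. These all lie in $J(\sigma_i)$ by (1). Hence $K_f(m_i)\subseteq J(\sigma_i)$, and $f$ is $R$-Lipschitz.

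The function $m\mapsto mx_0-f(m)$ interpolates values in $[-R,R]$ and is constant outside $[m_1,m_k]$. Thus $|f(0)|\le R$. ∎

We will compare short pieces of a sweep with the local model by an affine change of variables. Fix $m_0$ and a real number $q$, and put
$$A(x,y):=\bigl(x-q,\ n(y-m_0x+f(m_0))\bigr).\tag{3}$$
This map preserves crossings and turns the intensity $n\rho$ into $\rho\circ A^{-1}$. It sends the line with coordinates $(m,h)$ to the line with coordinates
$$\bigl(n(m-m_0),\ n(h-f(m_0)-q(m-m_0))\bigr).\tag{4}$$

## 6. Families near a given sweep

**Proposition 6.1.** *Let $\rho\ge0$ be integrable and vanish outside $[-R,R]^2$. For every $f\in\mathcal S_R$ and $\delta>0$ there is a neighborhood $\mathcal N$ of $f$ in $\mathcal S_R$ with the following property. A.a.s., every crossing family in $Y_n$ that follows a sweep in $\mathcal N$ has size at most $n(F_\rho(f)+\delta)$.*

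*Proof.* Poisson processes with intensities $n\rho$ and $n\rho'$ can be coupled to differ in $n\|\rho-\rho'\|_1$ points on average. A subfamily of a family following a sweep still follows that sweep. By Lemma 5.1 we may therefore assume that $\rho$ is continuous. Below, $C$ denotes constants depending only on $R$ and $\max\rho$.

Fix $M\ge1$ and $0<\varepsilon\le1/2$. Put $\eta:=\varepsilon^2$ and $\psi(m):=\varphi_\varepsilon(g_m)$. The function $\psi$ is bounded and measurable.

*Steep segments.* Let $x=x_0$ be the vertical line given by Lemma 5.2. A segment with $|m|>M$ has both endpoints within distance $2R/M$ of this line. A.a.s., every vertical strip of width $4R/M$ contains at most $Cn/M$ points, as one sees by covering the square with finitely many fixed strips. So there are at most $Cn/M$ steep segments.

*Good intervals.* Call $I=[m_0,m_0+r]$ *good* if $q:=f'(m_0)$ exists, if
$$\int_I\psi\ge r(\psi(m_0)-\varepsilon),$$
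and if $f$ has a neighborhood $\mathcal N_I$ such that all $\tilde f\in\mathcal N_I$ and $m\in I$ satisfy:

1. $|\tilde f(m)-f(m_0)-q(m-m_0)|\le\eta r$;
2. $\alpha_{\tilde f}(m)\ge\alpha_f(m_0)-\eta$ and $\beta_{\tilde f}(m)\le\beta_f(m_0)+\eta$;
3. $\rho(x,mx-\tilde f(m))\le\rho(x,m_0x-f(m_0))+\varepsilon$ for all $x$.

For almost every $m_0$, all sufficiently short intervals starting at $m_0$ are good. The integral condition holds at Lebesgue points of $\psi$. Condition 1 follows from differentiability, and condition 3 from the uniform continuity of $\rho$. For condition 2, choose difference quotients based at $m_0$ that are within $\eta/2$ of the supremum and the infimum. Each of them depends continuously on the base point and on the sweep.

Let $I$ be good, and consider the segments with slope in $I$ of a family that follows some $\tilde f\in\mathcal N_I$. Their right endpoints have $x>\alpha_f(m_0)-\eta$, and their left endpoints have $x<\beta_f(m_0)+\eta$. In particular, $J(\sigma)$ meets $[q-\eta,q+\eta]$. By (4) and condition 1, the map (3) takes them to segments of the kind counted by $U_\eta(nr)$.

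With $x=q+s$, define
$$g^+(s):=\rho(x,m_0x-f(m_0))+\varepsilon$$
if $|x|\le R$ and either $x>\alpha_f(m_0)-\eta$ or $x<\beta_f(m_0)+\eta$. Put $g^+(s):=0$ otherwise. Then $g^+$ is tame and $\Lambda(g^+-g_{m_0})\le C\varepsilon$.

By condition 3, all the transformed endpoints lie in the fixed set where the transformed intensity is at most $g^+$. The process restricted to that set can be coupled to be a subset of $\Pi_{g^+}$. By Lemmas 4.1 and 4.2, a.a.s. the number of segments with slope in $I$ is at most
$$nr\bigl(\psi(m_0)+C\varepsilon\bigr)\le n\int_I\psi+Cnr\varepsilon .$$
This holds simultaneously for all $\tilde f\in\mathcal N_I$ and all families following $\tilde f$.

*The remaining slopes.* By Vitali's covering theorem, finitely many disjoint good intervals in $[-M,M]$ cover all of it except a set of measure at most $\varepsilon$. The uncovered set consists of finitely many intervals; let $k\ge1$ bound their number. Let $\mathcal N$ be the intersection of the corresponding sets $\mathcal N_I$ with
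$$\{\tilde f:|\tilde f-f|<\varepsilon/k\text{ on }[-M,M]\}.$$

Consider the lines of sweeps in $\mathcal N$ with slope in an uncovered interval of length $t$. At each abscissa $|x|\le R$ they cover a vertical length of at most $2Rt+2\varepsilon/k$. So the segments with uncovered slopes have their endpoints in a fixed region of area at most $C\varepsilon$. A.a.s. there are at most $C\varepsilon n$ of them.

Altogether, a.a.s. the family has size at most
$$n\Bigl(\int_{-M}^M\varphi_\varepsilon(g_m)\,dm+CM\varepsilon+\frac CM\Bigr).$$
By (2) and dominated convergence, the integral tends to $\int_{-M}^M\Phi(g_m)\,dm\le F_\rho(f)$ as $\varepsilon\to0$. Choose first $M$ large and then $\varepsilon$ small. ∎

## 7. A gluing lemma and the law of large numbers

**Lemma 7.1.** *Let $\rho\ge0$ be integrable, let $f$ be a sweep and let $\delta>0$. Then a.a.s. $\operatorname{cf}(Y_n)\ge n(F_\rho(f)-\delta)$.*

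*Proof.* As before, we may assume that $\rho$ is continuous with compact support. Constants $C$ may depend on $\rho$ and on the Lipschitz constant of $f$. Fix $M\ge1$ and $0<\varepsilon\le1/2$, and put $\psi(m):=\varphi_\varepsilon(g_m)$.

By Lusin's theorem there is a compact set $S\subseteq[-M,M]$ of measure at least $2M-\varepsilon$ such that $\alpha_f|_S$ and $\beta_f|_S$ are continuous and $f$ is differentiable at every point of $S$.

For $I=[m_0,m_1]$ with $m_0<m_1$ in $S$, put $r:=m_1-m_0$ and $q:=(f(m_1)-f(m_0))/r$. With $x=q+s$, define
$$g^-(s):=\bigl(\rho(x,m_0x-f(m_0))-\varepsilon\bigr)_+$$
if $x$ has distance more than $2\varepsilon$ from $K_f(m_0)$. Put $g^-(s):=0$ otherwise. This time call $I$ *good* if:

1. $\int_I\psi\le r(\psi(m_0)+\varepsilon)$;
2. the endpoints of $K_f(m_1)$ are within $\varepsilon$ of the corresponding endpoints of $K_f(m_0)$;
3. $\rho(x,y)\ge\rho(x,m_0x-f(m_0))-\varepsilon$ whenever $(x,y)$ lies vertically between $\ell_{m_0}$ and $\ell_{m_1}$;
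4. $\Lambda(g^--g_{m_0})\le C\varepsilon$.

Almost every $m_0\in S$ is a density point of $S$ and a Lebesgue point of $\psi$. Such a point is the left endpoint of arbitrarily short good intervals. For condition 4 we use $q\to f'(m_0)$ and the continuity of translation in $L^1$. By Vitali's theorem, finitely many disjoint good intervals cover $S$ up to measure $\varepsilon$.

*One interval.* The map (3) takes $\ell_{m_0}$ and $\ell_{m_1}$ to the two lines bounding $W_{nr}$. By condition 3, the transformed intensity in this wedge is at least $g^-$. Lemma 4.1 and condition 4 show that a.a.s. $Y_n$ contains a crossing family $\Sigma_I$ of size at least $nr(\psi(m_0)-C\varepsilon)$ with the following properties.

Its segments satisfy $m_0<m<m_1$ and
$$|h-\bar f(m)|\le\varepsilon\min\{m-m_0,\ m_1-m\},\tag{5}$$
where $\bar f$ denotes the chord of $f$ over $I$. For each segment, $J(\sigma)$ contains $q\in K_f(m_0)$, and both endpoints have abscissas at distance more than $2\varepsilon$ from $K_f(m_0)$. By condition 2,
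$$J(\sigma)\text{ contains the closed $\varepsilon$-neighborhoods of }K_f(m_0)\text{ and }K_f(m_1).\tag{6}$$

*Two intervals.* Let $\sigma\in\Sigma_I$ and $\sigma'\in\Sigma_{I'}$, where $I'=[m_0',m_1']$ and $m_1<m_0'$. By (5), the number $(h'-h)/(m'-m)$ is within $\varepsilon$ of
$$z:=\frac{\bar f(m')-\bar f(m)}{m'-m}.$$
Now $z$ is a convex combination of the three difference quotients of $f$ from $m_1$ to $m_0$, $m_0'$ and $m_1'$. So $z\in K_f(m_1)$. In the same way, $z\in K_f(m_0')$. By (6) and (1), the two segments cross.

The union of the families $\Sigma_I$ is therefore a crossing family. By condition 1, its size is at least
$$n\Bigl(\int_{-M}^M\varphi_\varepsilon(g_m)\,dm-CM\varepsilon\Bigr).$$
Choose first $M$ large and then $\varepsilon$ small. ∎

*Proof of Theorem 3.4.* Write $c:=F_{\max}(\rho)$. We work with $Y_n$ first. Suppose $\rho$ vanishes outside $[-R,R]^2$.

Lemma 7.1 gives $\operatorname{cf}(Y_n)\ge(c-\delta)n$ a.a.s., for every $\delta>0$. Conversely, finitely many of the neighborhoods from Proposition 6.1 cover the compact space $\mathcal S_R$. By Lemma 5.2, this gives $\operatorname{cf}(Y_n)\le(c+\delta)n$ a.a.s.

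Next let $\mathcal O\supseteq\mathcal M$ be open. For each $f\in\mathcal S_R\setminus\mathcal O$, apply Proposition 6.1 with $\delta=(c-F_\rho(f))/2>0$, and pass to a finite subcover. We obtain a $\delta_0>0$ such that, a.a.s., every family following a sweep in $\mathcal S_R\setminus\mathcal O$ has size at most $(c-\delta_0)n$. If $\mathcal M$ were empty, we could take $\mathcal O=\emptyset$ and contradict the lower bound. This proves (b) for $Y_n$.

For general $\rho$, apply the convergence just proved to $\rho\mathbf 1_{[-R,R]^2}$ and let $R\to\infty$. By Lemma 5.1, $\operatorname{cf}(Y_n)/n\to c$ in probability.

The samples $X_n$ and $Y_n$ can be coupled to differ in $o(n)$ points in probability. So (b) and convergence in probability hold for $X_n$ too, and $\mathbb E\operatorname{cf}(X_n)/n\to c$.

Finally, moving one point changes $\operatorname{cf}(X_n)$ by at most one. McDiarmid's inequality [9] gives
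$$\mathbb P\bigl(|\operatorname{cf}(X_n)-\mathbb E\operatorname{cf}(X_n)|\ge\delta n\bigr)\le2e^{-2\delta^2n},$$
and the Borel–Cantelli lemma completes the proof of (a). ∎

## 8. A positive fraction of the points is lost

We now show that the upper bound in Theorem 3.1(a) is strict for nonzero tame weights. A family that skips few points can be recovered from a short code. For any one code, the reconstruction is exponentially unlikely to succeed.

**Proposition 8.1.** *If $g$ is tame and $\Lambda(g)>0$, then $\Phi(g)<\Lambda(g)/2$.*

*Proof.* Write $\Lambda:=\Lambda(g)$. If $g=0$ almost everywhere on $(0,\infty)$, then $\Phi(g)=0$. Otherwise choose $0<x_1<x_2$ such that $g$ has positive integral over both $(0,x_1)$ and $(x_2,\infty)$. Put
$$\lambda:=\frac12\int_0^{x_1}xg(x)\,dx,\qquad
\mu_1:=\int_{-\infty}^0(|x|+x_1)g(x)\,dx,\qquad
\mu_2:=(x_2-x_1)\int_{x_2}^\infty g(x)\,dx,$$
and $p:=e^{-\mu_1}(1-e^{-\mu_2})>0$. These numbers do not depend on the small parameter $\varepsilon<x_1$ that we now fix.

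Call a point *right* if $x>\varepsilon$ and *left* if $x<-\varepsilon$. We ignore all other points. A point is *ahead of* a line if it is a right point strictly above the line or a left point strictly below it.

*Encoding a family.* Let $\sigma_1,\dots,\sigma_k$ be an $(\varepsilon,T)$-anchored crossing family, sorted by increasing slope. Let $L_j$ be the line of $\sigma_j$, and let $L_0$ be the $x$-axis. Let $A_j$ be the region ahead of all the lines $L_0,\dots,L_j$. Both endpoints of $\sigma_j$ lie in $A_{j-1}$.

Let $i_j$ be the number of right points of $\Pi_g\cap A_{j-1}$ strictly below $L_j$. Let $i_j'$ be the number of left points of $\Pi_g\cap A_{j-1}$ strictly above $L_j$. We call $(i_j,i_j')_{j\le k}$ the *code* of the family.

The points counted by the code lie in $W_T$. Each is counted only once, and none is an endpoint of the family. If $N$ is the number of left and right points of $\Pi_g$ in $W_T$, then
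$$\sum_{j}(i_j+i_j')\le N-2k.\tag{7}$$

*Decoding.* Given $L_0,\dots,L_{j-1}$, at most one line through a left point and a right point of $\Pi_g\cap A_{j-1}$ has prescribed counts $(i_j,i'_j)$. Indeed, of two distinct such lines, one lies strictly above the other on the whole of $\{x>\varepsilon\}$ or on the whole of $\{x<-\varepsilon\}$. Their counts on that side then differ.

So any finite sequence of pairs of nonnegative integers defines a procedure that constructs $\sigma_1,\sigma_2,\dots$ one at a time. We say that the procedure *fails* at step $j$ if the required line does not exist, or if the new segment does not cross all the earlier ones.

The event that the first $j$ steps succeed and select given points depends only on these points and on the configuration outside the region $A_j$ that they define. By the multivariate Mecke formula [8, Chapter 4], conditionally on a successful outcome of the first $j$ steps, $\Pi_g\cap A_j$ is a Poisson process with the original intensity.

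*Risky steps.* Let $a=(x_a,y_a)$ be the right endpoint of $\sigma_j$. Call step $j$ *risky* if $x_a\le x_1$ and the next entry of the code is $(0,0)$. We claim that, after a risky step, the procedure fails at the next step with conditional probability at least $p$.

Regard lines as affine functions, and put $L^*(x):=L_j(x)+x-x_a$. Consider two events:

- No left point of $\Pi_g\cap A_j$ lies on or above $L^*$.
- Some point $w\in\Pi_g$ with abscissa greater than $x_2$ lies strictly between $L_j$ and $L^*$.

The first event concerns a region of mass at most $\mu_1$, and the second a disjoint region of mass at least $\mu_2$. The second region is contained in $A_j$, because $L_j$ lies above all earlier lines to the right of $a$. Hence both events occur with conditional probability at least $p$.

Suppose they do, and that a line $L_{j+1}$ with counts $(0,0)$ exists. It passes on or below $w$, so $L_{j+1}<L^*$ at the abscissa of $w$. Its left endpoint also lies strictly below $L^*$. By interpolation,
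$$L_{j+1}(x_a)<L^*(x_a)=L_j(x_a).$$
The function $L_{j+1}-L_j$ is increasing, since the endpoints of $\sigma_{j+1}$ are ahead of $L_j$. It is therefore negative along all of $\sigma_j$, and the two segments do not cross. This proves the claim.

Consequently, for a fixed code, the probability that the procedure succeeds and has at least $\kappa$ risky steps is at most $(1-p)^\kappa$.

*Counting codes.* Let $0<\delta<1$, and let $\varepsilon$ be sufficiently small. A.a.s., $N\le(1+\delta)\Lambda T$, and at least $\lambda T$ points of $\Pi_g\cap W_T$ have abscissa in $(\varepsilon,x_1]$. Suppose that in addition an anchored family has size $k\ge(1-\delta)\Lambda T/2$.

Then at most $2\delta\Lambda T$ of the $N$ points are unused. By (7), the entries of the code sum to at most $2\delta\Lambda T$. The number of risky steps is thus at least
$$\lambda T-4\delta\Lambda T-1\ge\lambda T/2,$$
provided that $\delta$ is small and $T$ is large.

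Since $k\le\Lambda T$, the number of possible codes is at most
$$\sum_{k\le\Lambda T}\binom{2k+\lfloor2\delta\Lambda T\rfloor}{2k}\le e^{\gamma(\delta)T+o(T)},$$
where $\gamma(\delta)\to0$ as $\delta\to0$. Choose $\delta$, independently of $\varepsilon$, so small that also $\gamma(\delta)<p\lambda/2$. By a union bound, a.a.s. no such family exists.

Hence $\varphi_\varepsilon(g)\le(1-\delta)\Lambda/2$ for all small $\varepsilon$, and (2) finishes the proof. ∎

*Proof of Theorem 3.5(a).* By Theorem 3.4(b) there is a maximizer $f$. Its weights $g_m$ are tame. If they vanish for almost every $m$, then $F_{\max}(\rho)=0$. Otherwise, Proposition 8.1 and Lemma 5.1 give
$$F_{\max}(\rho)=\int\Phi(g_m)\,dm<\frac12\int\Lambda(g_m)\,dm\le\frac12.\qquad∎$$

## 9. The symmetric case

A greedy construction gives an explicit lower bound for $\Phi$.

**Proposition 9.1.** *If $g$ is tame and even, then for every $t>0$,*
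$$\Phi(g)\ge\frac t2\int_t^\infty\Bigl(1+\frac tx\Bigr)g(x)\,dx .$$

*Proof.* We use only points with $|x|>t$. Put
$$\nu:=\frac1{2t}\int_t^\infty(x+t)g(x)\,dx,$$
which we may assume is positive. Describe a line by its height $u$ at $x=t$ and its height $-v$ at $x=-t$. Then $m=(u+v)/2t$ and $h=(v-u)/2$. Start with $(u,v)=(0,0)$ and repeat the following step.

Keeping $v$ fixed, increase $u$ until the line hits a point $a$ with abscissa $x>t$. Let $\xi$ be the increase. Separately, keeping the original $u$ fixed, increase $v$ until the line hits a point $b$ with abscissa $-x'<-t$. Let $\zeta$ be the increase. Then move to the line $(u+\xi,v+\zeta)$.

The regions examined lie between the old line and the new one, so the steps are independent and identically distributed. Within a step, $\xi,\zeta,x,x'$ are independent. The variables $\xi$ and $\zeta$ are exponential with rate $\nu$. The variables $x$ and $x'$ have density proportional to $(x+t)g(x)$ on $(t,\infty)$.

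Put $\theta:=(x-t)/(x+t)$ and $\theta':=(x'-t)/(x'+t)$. The line through $a$ and $b$ is $(u+\xi_0,v+\zeta_0)$, where
$$\xi_0+\theta\zeta_0=\xi,\qquad\zeta_0+\theta'\xi_0=\zeta .$$
Keep the segment $ab$ if $\xi>\theta\zeta$ and $\zeta>\theta'\xi$. In that case $0<\xi_0<\xi$ and $0<\zeta_0<\zeta$. Thus both $u$ and $v$ increase strictly along the sequence of kept segments. Any two of their lines meet at an abscissa in $(-t,t)$, so the kept segments form a crossing family.

The two ways of failing are disjoint. Given $x$ and $x'$, they have probabilities $\theta/(1+\theta)=(x-t)/2x$ and $(x'-t)/2x'$. A segment is therefore kept with probability
$$\mathbb E\frac tx=\frac1{2\nu}\int_t^\infty\Bigl(1+\frac tx\Bigr)g(x)\,dx .$$

Each step increases the slope by $1/(\nu t)$ on average, while $h$ performs a centered random walk. For every $\eta>0$, a.a.s. all the kept segments with slope at most $T$ have $|h|\le\eta T$. By the law of large numbers, their number divided by $T$ tends to $\nu t\,\mathbb E(t/x)$. Theorem 3.1(b) gives the result. ∎

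*Proof of Theorem 3.5(b).* Place the center of the body at the origin and take $f=0$. The lines of this sweep cover almost every point exactly once, so $\int\Lambda(g_m)\,dm=1$.

Each $g_m$ equals a constant $a$ on an interval $[-r,r]$ and vanishes elsewhere, so $\Lambda(g_m)=ar^2$. Proposition 9.1 with $t=\tau r$ gives
$$\Phi(g_m)\ge\frac\tau2\Bigl(1-\tau+\tau\log\frac1\tau\Bigr)\Lambda(g_m).$$
For $\tau=0.55$ the coefficient is $0.2141\ldots$ ∎

## 10. The range of the limit

The next lemma adapts to densities the replacement of points by thin clusters used in [1].

**Lemma 10.1.** *Let $P$ be a set of at least two points, no three on a line, and let $\delta>0$. There is a $\rho\in\mathcal D$ with $F_{\max}(\rho)\le\operatorname{cf}(P)/\#P+\delta$.*

*Proof.* After a rotation, the points of $P$ have distinct ordinates. Let $B_p$ be the axis-parallel rectangle centered at $p\in P$ with width $r$ and height $\tau r$, where $0<\tau\le1$. Fix $r$ so small that the following hold for all $\tau$:

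- The rectangles have disjoint ranges of ordinates.
- No line meets three rectangles.
- Every line meeting two rectangles is vertical or has slope at least $s_0>0$ in absolute value, with $s_0$ independent of $\tau$.

Let $\rho$ be uniform on the union of the rectangles. A.a.s. each rectangle contains $(1+o(1))n/\#P$ sample points. Consider a crossing family in $X_n$.

Suppose one segment lies inside a rectangle $B_p$. Then every segment meets $B_p$, and so has an endpoint there. The family then has size at most $(1+o(1))n/\#P$, which is within the required bound because $\operatorname{cf}(P)\ge1$.

Otherwise, call $B_p$ *mixed* if it contains the lower endpoint of one segment and the upper endpoint of another. Two such segments can cross only within the range of ordinates of $B_p$. The abscissas of these two endpoints therefore differ by at most $2\tau r/s_0$.

It follows that all endpoints in a mixed rectangle lie in a vertical strip of width $8\tau r/s_0$. A.a.s., at most $C\tau n$ segments have an endpoint in a mixed rectangle, where $C$ does not depend on $\tau$. Delete these segments.

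Join $p$ and $p'$ by an edge if a remaining segment goes from $B_p$ to $B_{p'}$. The resulting graph is bipartite, since each rectangle now contains only lower endpoints or only upper endpoints. Every matching in it is a crossing family in $P$, because triples of points from three different rectangles have the same orientation as the centers.

By König's theorem, the graph has a vertex cover of size at most $\operatorname{cf}(P)$. So at most $(1+o(1))\operatorname{cf}(P)\,n/\#P$ segments remain. Choose $\tau\le\delta/C$ and apply Theorem 3.4(a). ∎

*Proof of Theorem 3.5(c).* The set $\mathcal D$ is convex, and $F_{\max}$ is continuous in $L^1$ by Lemma 5.1. So the values form an interval.

We have $\operatorname{cf}(X_n)\ge c_*n$ for $n\ge2$, and hence $F_{\max}\ge c_*$. By Lemma 10.1, the infimum equals $c_*$.

For the supremum, let $\rho$ be uniform on $\{1\le|x|\le1+\delta,\ |y|\le|x|\}$ and take $f=0$. Proposition 9.1 with $t=1$ gives
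$$\Phi(g_m)\ge\frac{\Lambda(g_m)}{2(1+\delta)^2}.$$
Thus $F_{\max}(\rho)\ge\frac12(1+\delta)^{-2}$, which tends to $1/2$ as $\delta\to0$. Together with part (a), this completes the proof. ∎

## 11. Future research

The main remaining problem is to compute $\Phi$. Even for the indicator function of $[-1,1]$, we know only that its value lies strictly between $0.214$ and $1/2$.

For the uniform distribution on a disc, it is natural to expect that the best sweep turns about the center.

**Conjecture 11.1.** *If $\rho$ is uniform on a disc, then $F_{\max}(\rho)=\Phi(\mathbf 1_{[-1,1]})$.*

The inequality "$\ge$" follows by taking $f=0$, since the definition of $\Phi$ is compatible with rescaling the two axes. The reverse inequality would require some form of concavity for $\Phi$.

Theorem 3.5(c) turns upper bounds on $c_*$ into a search over densities, and Proposition 8.1 shows that spreading mass along the sweeping line always causes a loss. It would be interesting to know whether this loss can be used to improve the finite constructions, and whether some density attains $c_*$.
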